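\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,width=160mm,top=27mm,bottom=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pt}{\partial}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Uniqueness, critical mass and discontinuous symmetry breaking for ground states of the focusing NLS on $\R^d\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider standing waves of the focusing NLS
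\begin{align*}
i\pt_t u+\Delta_{x,y}u=-|u|^\alpha u
\end{align*}
on $\R^d_x\times\T_y$ with $\alpha\in(\frac4d,\frac4{d-1})$. Luo showed that the threshold between scattering and blow-up is given by normalized ground states, which depend on $y$ below a critical mass $c_*$. He conjectured that every mass is also carried by an action ground state. For all sufficiently large $d$ and all $\alpha$ in the above range we prove the following.
\begin{itemize}
\item The normalized ground state is unique for every mass, and $c_*$ is exactly the mass at which the first transverse mode of the line soliton becomes unstable.
\item Action ground states break the symmetry discontinuously, and strictly before this instability.
\end{itemize}
We also show that for every $d\geq2$ and $\alpha$ near the energy-critical exponent, action ground states are non-unique at some frequency and miss a whole interval of masses. Thus the conjecture is false in every dimension $d\geq 2$.
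\end{abstract}

\section{Introduction and main results}
We consider the focusing nonlinear Schr\"odinger equation (NLS)
\begin{align}\label{nls}
i\pt_t u+\Delta_{x,y}u=-|u|^\alpha u
\end{align}
on $\R^d_x\times\T_y$, $\T=\R/2\pi\Z$. Throughout the paper $\alpha\in(\frac4d,\frac4{d-1})$, or equivalently
\begin{align*}
s:=\frac d2-\frac2\alpha\in\Big(0,\frac12\Big).
\end{align*}
Standing waves $e^{i\omega t}u$ of \eqref{nls} correspond to solutions of
\begin{align}\label{sw}
-\Delta_{x,y}u+\omega u=|u|^\alpha u .
\end{align}
The simplest ones are the \textit{line solitons} $R_\omega(x)=\omega^{1/\alpha}R(\sqrt\omega x)$, where $R$ is the positive radial solution of $-\Delta R+R=R^{\alpha+1}$ in $H^1(\R^d)$. Let $-\mu<0$ be the lowest eigenvalue of $-\Delta+1-(\alpha+1)R^\alpha$ on $\R^d$. The linearization of \eqref{sw} at $R_\omega$ has a negative direction proportional to $\cos y$ exactly when $\omega>1/\mu$. Dancer \cite{Dancer} proved that positive $y$-dependent solutions bifurcate at $\omega=1/\mu$.

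There are two variational ways to select solutions. Let $M$, $E$ and $Q$ be the mass, the energy and the semivirial (see Section \ref{sec notation}), and let $S_\omega=E+\frac\omega2M$. Minimizers of
\begin{align*}
m_c&:=\inf\{E(u):M(u)=c,\ Q(u)=0\},\\
\gamma_\omega&:=\inf\{S_\omega(u):u\neq0,\ S_\omega'(u)u=0\}
\end{align*}
are called \textit{normalized} and \textit{action} ground states respectively.

The problem $m_c$ was introduced by Luo \cite{Luo1}, following the mass-subcritical theory of Terracini, Tzvetkov and Visciglia \cite{TTV}. He proved that it is attained for every $c>0$, and that there is $c_*\in(0,\infty)$ such that the minimizers depend on $y$ for $c<c_*$ and do not for $c>c_*$. He also showed that $m_c$ is the threshold between scattering and blow-up \cite{Luo1,Luo2}. See \cite{Luo4} for the mass-critical case.

Action ground states were studied by Berestycki and Wei \cite{BW} and in \cite{Luo3}. There is $\omega_*\in(0,1/\mu]$ such that $R_\omega$ is an action ground state if and only if $\omega\leq\omega_*$, and ground states are unique for large $\omega$ (see also \cite{AB}). For $d=1$, the rigidity theorem of Dolbeault, Esteban and Loss \cite{DEL} gives $\omega_*=1/\mu$, and this also determines $c_*$. Their proof uses the explicit form of $R$, which is unavailable for $d\geq2$. Two questions therefore remain.
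\begin{itemize}
\item[(i)] Are the ground states unique, and are $c_*$ and $\omega_*$ given by the bifurcation point?
\item[(ii)] Do the two notions of ground state agree? Every action ground state is a normalized one, and Luo conjectured in \cite{Luo3} that every $c>0$ is the mass of some action ground state.
\end{itemize}
In high dimensions we answer both questions for the whole range of $\alpha$. For normalized ground states the answer to (i) is positive.

\begin{theorem}[Uniqueness and the critical mass]\label{thm1}
There is $d_0$ such that the following holds for all $d\geq d_0$ and all $\alpha\in(\frac4d,\frac4{d-1})$.
\begin{itemize}
\item For every $c>0$ the problem $m_c$ has exactly one minimizer $u_c$, up to translations and a constant phase. For a suitable choice of these, $c\mapsto u_c$ is continuous into $H^1(\R^d\times\T)$.
\item We have $c_*=2\pi\mu^s\|R\|_{L^2(\R^d)}^2$, and $\pt_yu_c=0$ if and only if $c\geq c_*$.
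\end{itemize}
\end{theorem}

For action ground states the answer is negative, in contrast with the case $d=1$.

\begin{theorem}[Discontinuous symmetry breaking]\label{thm2}
There is $d_0$ such that the following holds for all $d\geq d_0$ and all $\alpha\in(\frac4d,\frac4{d-1})$.
\begin{itemize}
\item We have $\omega_*<1/\mu$. At $\omega=\omega_*$ both $R_{\omega_*}$ and a $y$-dependent solution are action ground states.
\item For every $\omega\in(\omega_*,1/\mu)$, equation \eqref{sw} has at least two positive $y$-dependent solutions with different masses.
\item There is an open interval containing $c_*$ in which no action ground state has its mass.
\end{itemize}
\end{theorem}

Non-uniqueness also occurs in low dimensions, including the physical waveguide $\R^2\times\T$.

\begin{theorem}[A mass gap in every dimension $d\geq2$]\label{thm3}
For every $d\geq2$ there is $\eta>0$ such that the following holds whenever $\frac12-s<\eta^2$.
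\begin{itemize}
\item No action ground state has mass in $[\eta^{-1}(\frac12-s),\eta]$.
\item For some $\omega>0$ there are two action ground states, one with mass larger than $\eta$ and one with mass smaller than $\eta^{-1}(\frac12-s)$.
\end{itemize}
\end{theorem}

Theorems \ref{thm2} and \ref{thm3} disprove the conjecture in (ii). They also show that the scattering region found in \cite{Luo1,Luo2} is strictly larger than what the classical potential wells $\{S_\omega<\gamma_\omega\}$ provide.

\begin{corollary}[Scattering outside all potential wells]\label{cor}
Let $c$ lie in one of the intervals of masses given by Theorems \ref{thm2} and \ref{thm3}. Then $m_c>\sup_{\omega>0}(\gamma_\omega-\frac\omega2c)$. Moreover, \eqref{nls} has scattering solutions of mass $c$ with $E<m_c$ and $S_\omega>\gamma_\omega$ for all $\omega>0$.
\end{corollary}

We do not obtain an explicit value of $d_0$, and we do not settle the uniqueness of normalized ground states for $d<d_0$.

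The proofs of Theorems \ref{thm1} and \ref{thm2} rest on a third parameter, which is neither the mass nor the frequency. Every solution of \eqref{sw} satisfies
\begin{align}\label{freq}
\omega=(1-s)\Omega-\tau,\qquad\text{where}\quad\Omega=\frac{2\|\nabla_xu\|_2^2}{d\,\|u\|_2^2},\quad\tau=\frac{\|\pt_yu\|_2^2}{\|u\|_2^2}.
\end{align}
The steps are as follows.
\begin{itemize}
\item[(i)] We introduce a scale-invariant variational problem with parameter $\Omega$, whose maximizers are normalized ground states.
\item[(ii)] As $d\to\infty$, the maximizers concentrate on a shell $|x|\approx r_0$ and converge to optimizers of a two-dimensional logarithmic Sobolev inequality. The convergence is uniform up to both endpoints of the range of $\alpha$, and up to $\Omega=\infty$.
\item[(iii)] We deduce uniqueness for every $\Omega$. At the bifurcation point this requires a third order expansion which is uniform in $d$.
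\end{itemize}
In the limit the branch starts as $\Omega=\frac12+\frac\tau3+o(\tau)$. So $\Omega$ increases along it, but by \eqref{freq} the frequency decreases. This is the mechanism behind Theorem \ref{thm2}. Theorem \ref{thm3} has a different cause: the Hamiltonian identity in $y$ forces the mass of a concentrated solution to be $O(\frac12-s)$.

The appearance of the logarithmic Sobolev inequality in the limit of large dimension is classical, see \cite{BP}. Symmetry breaking before linear instability was found for weighted interpolation inequalities in \cite{DETT}. For the relation between the two notions of ground state in other settings we refer to \cite{DST,JL,DDGS}, and for non-uniqueness obtained by approaching a critical exponent to \cite{DSTe}. The $L^2$-concentration argument in Section \ref{sec gap} and the special role of dimension three come from the theory of critical equations \cite{BN,DD,Druet}.

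\subsubsection*{Outline of the paper}
Theorem \ref{thm1} is proved in Section \ref{sec unique} and Theorem \ref{thm2} in Section \ref{sec jump}. Section \ref{sec gap} contains the proofs of Theorem \ref{thm3} and Corollary \ref{cor}.

\subsection{Notation and definitions}\label{sec notation}
From now on $d\geq2$. We put $p=\alpha+1$ and $q=\alpha+2$, so that $\frac q\alpha=\frac d2+1-s$. For $u\in H^1(\R^d\times\T)\setminus\{0\}$ let
\begin{gather*}
M=\|u\|_2^2,\qquad K=\|\nabla_xu\|_2^2,\qquad Y=\|\pt_yu\|_2^2,\qquad P=\|u\|_q^q,\\
E=\frac{K+Y}2-\frac Pq,\qquad Q=K-\frac{\alpha d}{2q}P,\\
\tau(u)=\frac YM,\qquad\Omega(u)=\frac{2K}{dM},\qquad
\Phi(u)=\frac2\alpha\log P-\frac d2\log K-(1-s)\log M.
\end{gather*}
Both $\tau$ and $\Phi$ are constant on the \textit{orbit} $\{au(\lambda x,y):a,\lambda>0\}$ of $u$. If $Q(u)=0$, then
\begin{align}\label{onQ}
P=\frac q\alpha\Omega M,\qquad E=\frac M2(\tau+s\Omega),\qquad M=C_0\,\Omega^{-s}e^{-\Phi}
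\end{align}
with a constant $C_0=C_0(d,\alpha)>0$. A function is called \textit{symmetric} if it is positive, radial and nonincreasing in $|x|$, even in $y$, and nonincreasing in $y\in[0,\pi]$. We use the following known facts.

\begin{lemma}\label{known}
\begin{itemize}
\item[(i)] $P\leq CK^{\frac{\alpha d}4}M^{1-\frac{\alpha(d-1)}4}(M+Y)^{\frac\alpha4}$, see \cite{Luo1}.
\item[(ii)] The functions in $H^1(\R^d\times\T)$ which are radial in $x$ embed compactly into $L^q$, see \cite{Lions}.
\item[(iii)] The equation $-\Delta v=v^p$ has no positive classical solution on $\R^{d+1}$, see \cite{GS}.
\item[(iv)] A nonzero nonnegative $H^1$-solution of \eqref{sw} with $\omega>0$ is smooth and positive, and it decays exponentially in $x$ together with its first two derivatives. It satisfies $Q=0$, see \cite{Luo3}, and hence \eqref{freq}. If it does not depend on $y$, it is a translate of $R_\omega$, see \cite{Kwong}.
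\end{itemize}
\end{lemma}

The next lemma is essentially contained in \cite{Luo3}.

\begin{lemma}\label{action}
We have
\begin{align}\label{gammaPhi}
\gamma_\omega=\inf_{u\neq0,\,Q(u)=0}S_\omega(u)=\frac{C_0}2\inf_{u\neq 0}\Big(\frac{\omega+\tau(u)}{1-s}\Big)^{1-s}e^{-\Phi(u)},
\end{align}
and the minimizers of the first infimum are exactly the action ground states. In particular, action ground states are normalized ground states, and their mass is nonincreasing in $\omega$. They exist for all $\omega>0$. If $\omega_j\to\omega>0$, then symmetric action ground states for $\omega_j$ converge in $H^1$, along a subsequence, to one for $\omega$.
\end{lemma}

\begin{proof}
On a fixed orbit, minimize $S_\omega$ under either of the constraints $Q=0$ and $S_\omega'(u)u=0$. In both cases the unique minimum is at the point with $Q=0$ and $(1-s)\Omega=\omega+\tau$, and its value is $\frac12\Omega M$. Now \eqref{onQ} gives \eqref{gammaPhi}. The mass is monotone because $S_\omega$ is affine in $\omega$ and the constraint $Q=0$ does not involve $\omega$. Existence and compactness follow from Schwarz symmetrization in $x$ and Lemma \ref{known} (ii).
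\end{proof}

\section{Uniqueness of normalized ground states}\label{sec unique}

\subsection{A scale-invariant variational problem}
For a number $\Omega>0$ define
\begin{align*}
\cF_\Omega(u):=\Phi(u)-\frac{\tau(u)}\Omega .
\end{align*}
A maximizer $u$ of $\cF_\Omega$ is called \textit{balanced} if $Q(u)=0$ and $\Omega(u)=\Omega$. The orbit of any maximizer contains exactly one balanced element. Its Euler--Lagrange equation is \eqref{sw}, with $\omega$ given by \eqref{freq}.

\begin{lemma}\label{exist}
The functional $\cF_\Omega$ has a maximizer, and every balanced maximizer has $\omega>0$. For $v\neq0$ and $m\geq M(v)$,
\begin{align}\label{relaxed}
\frac2\alpha\log P(v)-\frac d2\log K(v)-(1-s)\log m-\frac{Y(v)}{\Omega m}\leq\max\cF_\Omega .
\end{align}
If $\Omega_j\to\Omega$, then symmetric balanced maximizers for $\Omega_j$ converge in $H^1$, along a subsequence, to one for $\Omega$.
\end{lemma}

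\begin{proof}
We maximize $\mathcal G=\frac2\alpha\log P-\frac d2\log K-Y/\Omega$ on $\{0<M\leq1\}$. This functional is invariant under mass-preserving dilations in $x$, so we may take $K=1$. By Lemma \ref{known} (i), $\mathcal G\leq C+\frac12\log(1+Y)-Y/\Omega$. Hence maximizing sequences are bounded in $H^1$, with $P$ bounded below. Symmetrization in $x$ and Lemma \ref{known} (ii) give a maximizer.

If $v$ is any maximizer, so is $|v|$. Its Euler--Lagrange equation contains a multiplier $\lambda\geq0$ for the constraint $M\leq1$. If $\lambda=0$, a rescaling of $|v|$ contradicts Lemma \ref{known} (iii). So $\lambda>0$ and $M(v)=1$. Since $\mathcal G=\cF_\Omega$ on $\{M=1\}$, the two problems have the same maximizers up to scaling, and $\omega>0$. Inequality \eqref{relaxed} says that $\mathcal G(m^{-1/2}v)\leq\max\cF_\Omega$.

For the last claim, rescale the maximizers for $\Omega_j$ so that $K=M=1$. They form a maximizing sequence for $\mathcal G$. A weak limit is a maximizer, so $M$, $K$ and $Y$ all converge to their values at the limit.
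\end{proof}

\begin{lemma}\label{symm}
Balanced maximizers and action ground states are symmetric, up to a translation and a constant phase. If $u$ is a symmetric solution of \eqref{sw} with $\omega>0$, then
\begin{align}\label{defh}
h:=\int_{\R^d}\Big(\frac12|\nabla_xu|^2+\frac\omega2u^2-\frac{u^q}q-\frac12|\pt_yu|^2\Big)dx
\end{align}
is a positive constant. Moreover,
\begin{align}\label{ham}
\tau\leq\frac{\Omega(u)}2,\qquad \omega M=(1-2s)S_\omega(u)+2\pi h .
\end{align}
\end{lemma}

\begin{proof}
Let $u$ be an optimizer of either kind. Then $|u|$ is one too, hence is positive, and equality in the diamagnetic inequality shows that the phase is constant. So let $u>0$, with a maximum at $0$.

We use polarization \cite{BS}. Let $\iota$ be a reflection in a hyperplane of $\R^d$ or a reflection of $\T$, and let $H$ be one of the two halves of $\R^d\times\T$ which it exchanges. The polarization of $u$ has the same $M,K,Y,P$, so it solves the same equation. Hence $|u-u\circ\iota|$ solves a linear elliptic equation in $H$, and is positive or identically zero there. If $0\in H$, it follows that $u\geq u\circ\iota$ in $H$. As $\iota$ is arbitrary, $u$ is symmetric.

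By \eqref{sw}, $h$ is constant. At $y=\pi$ we have $\pt_yu=0$ and $\pt_y^2u\geq0$. So $\int_{\R^d}(|\nabla_xu|^2+\omega u^2-u^q)\geq0$ there, which gives $h>0$. Finally $2\pi h=S_\omega-Y$ and $S_\omega=\frac12\Omega(u) M$. Together with \eqref{freq} this yields \eqref{ham}.
\end{proof}

Comparing the maximality conditions for two parameters shows that
\begin{align}\label{mono}
\text{$\tau$ and $\Phi$, evaluated at maximizers of $\cF_\Omega$, are nondecreasing in $\Omega$.}
\end{align}
The only $y$-independent candidate for a symmetric balanced maximizer is $R_\omega$ with $\omega=(1-s)\Omega$. Let $\varphi$ be the product of $\cos y$ with the lowest eigenfunction of $-\Delta_x+\omega-pR_\omega^\alpha$. The second variation of $\cF_\Omega$ at $R_\omega$ in the direction $\varphi$ is a positive multiple of $\mu\omega-1$. Hence $R_\omega$ is not a maximizer if
\begin{align*}
\Omega>\Omega_*:=\frac1{(1-s)\mu}.
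\end{align*}
The main work lies in the following result.

\begin{proposition}\label{key}
There is $d_0$ such that for $d\geq d_0$, all admissible $\alpha$ and all $\Omega>0$, the functional $\cF_\Omega$ has exactly one symmetric balanced maximizer $U_\Omega$. It is independent of $y$ if and only if $\Omega\leq\Omega_*$. Moreover, $\Omega_*\to\frac12$ as $d\to\infty$, uniformly in $\alpha$.
\end{proposition}

\subsection{The logarithmic limit problem}
Let $\T_\ell=\R/\ell\Z$, $\T_\infty=\R$ and $\ell_*=\sqrt2\pi$. For functions $\varphi(\xi,y)$ on $\R\times\T_\ell$ define
\begin{align*}
\cF^0(\varphi):=\frac{\int(\varphi^2\log\varphi^2-|\nabla\varphi|^2)}{\int\varphi^2}-\log\int\varphi^2 .
\end{align*}
We shall need the equation
\begin{align}\label{ode}
-\zeta''=2\zeta\log\zeta .
\end{align}
Put $\zeta_\ell=1$ for $\ell\leq\ell_*$ and $\zeta_\infty=e^{(1-y^2)/2}$. For $\ell_*<\ell<\infty$, let $\zeta_\ell$ be the positive solution of \eqref{ode} with least period $\ell$ and a maximum at $0$.

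\begin{lemma}\label{limit}
The function $\zeta_\ell$ is well defined. Let $w\geq0$ be an exponentially decaying $H^1$-solution of $-\Delta w+\omega w=w\log w^2$ on $\R\times\T_\ell$ which maximizes $\cF^0$. Assume that $w$ is even in $y$, nonincreasing for $0<y<\ell/2$, and that $\int\xi w^2=0$. Then
\begin{align}\label{product}
w=e^{(\omega+1-\xi^2)/2}\zeta_\ell(y).
\end{align}
On functions even in $y$, the kernel of $\cL=-\Delta+\omega-\log w^2-2$ is spanned by $\xi w$ if $\ell\neq\ell_*$, and by $\xi w$ and $w\cos\sqrt2y$ if $\ell=\ell_*$.
\end{lemma}

\begin{proof}
Let $f(\zeta)=2\zeta\log\zeta$ and $F(\zeta)=\int_1^\zeta f$. The positive periodic orbits of \eqref{ode} have energy $\mathcal E=\frac12\zeta'^2+F(\zeta)\in(0,\frac12)$. Their period $T(\mathcal E)$ tends to $\ell_*$ and to $\infty$ at the two endpoints. We follow Chicone \cite{Chicone}. Differentiating the identity $\int_0^T\zeta'^2(F/f)'\,dy=\mathcal ET-\frac12\int_0^T\zeta'^2\,dy$ in $\mathcal E$ and integrating by parts gives
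\begin{align*}
T'(\mathcal E)=\frac1{2\mathcal E}\int_0^T\Big(\frac F{f^2}\Big)''(\zeta)\,\zeta'^2\,dy .
\end{align*}
Since $F/f^2=\frac12\int_0^1(1-\theta)\zeta^{-2\theta}d\theta$ has positive second derivative, $T'>0$. So $\zeta_\ell$ is well defined. It also follows that the even solution $\pt_{\mathcal E}\zeta$ of the linearized equation is not periodic.

Write $w=g(y)k(\xi,y)$ with $g=\|w(\cdot,y)\|_{L^2(\R)}$. The set $\{g>0\}$ is connected. Let $G=\pi^{-1/4}e^{-\xi^2/2}$. The functional $\int_\R(k^2\log k^2-k_\xi^2)$ is maximized on the unit sphere of $L^2(\R)$ exactly by the translates of $\pm G$, see \cite{Carlen}. Therefore
\begin{align*}
\cF^0(w)\leq\cF^0(gG)-\|w\|_2^{-2}\int g^2k_y^2 .
\end{align*}
By maximality, $k$ is independent of $y$ and is a translate of $G$. The centering condition gives $k=G$. Thus $w=e^{(\omega+1-\xi^2)/2}\zeta(y)$, where $\zeta\geq 0$ solves \eqref{ode}. It is positive, because only $\zeta=0$ and the translates of $\zeta_\infty$ have energy $\frac12$. For $\ell_*<\ell<\infty$, a perturbation by $\cos(2\pi y/\ell)$ shows that $\zeta=1$ does not give a maximizer. By monotonicity, $\zeta=\zeta_\ell$ in all cases.

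Finally, $\cL=(-\pt_\xi^2+\xi^2-1)+(-\pt_y^2-2\log\zeta_\ell-2)$. The first operator has eigenvalues $0,2,4,\dots$, and the second has lowest eigenvalue $-2$ with eigenfunction $\zeta_\ell$. The second has no even kernel unless $\ell=\ell_*$. This was shown above for $\ell_*<\ell<\infty$, and is explicit otherwise.
\end{proof}

\subsection{Convergence of the maximizers}
We now consider a sequence of triples $(d,\alpha,\Omega)$ with $d\to\infty$ and $\Omega\geq\frac14$, and symmetric balanced maximizers $u$. We suppress the index and pass to subsequences freely. Constants $c,C>0$ do not depend on the index, and all statements are for large $d$. We may assume that
\begin{align*}
s\to s_\infty\in[0,\tfrac12],\qquad\ell:=2\pi\sqrt\Omega\to\ell_\infty\in[\pi,\infty].
\end{align*}
Replace $u$ by $\Omega^{-1/\alpha}u((x,y)/\sqrt\Omega)$, which has period $\ell$. Let $\omega$ and $\tau$ refer to the rescaled function, and put $\sigma=\frac12-s$. By \eqref{freq} and \eqref{ham},
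\begin{align}\label{par}
\omega=1-s-\tau,\qquad0\leq\tau\leq\tfrac12,\qquad\omega\geq\sigma .
\end{align}
Let $r=|x|$, $b=\frac14(d-1)(d-3)$ and $r_0=\sqrt{\alpha b/2}$. Note that $\alpha d\to4$ and $\alpha r_0^2\to2$. Define
\begin{align*}
\rho=\frac r{r_0},\qquad V=b^{-1/\alpha}r^{2/\alpha}u,\qquad w=\rho^{-\sigma}V,\qquad\Lambda(t)=\frac2\alpha(1-t^\alpha).
\end{align*}
Then $w$ is a multiple of $r^{(d-1)/2}u$. With $\Delta=\pt_r^2+\pt_y^2$, it solves
\begin{align}\label{weq}
-\Delta w+\omega w+\rho^{-2}\Lambda(V)w=0\qquad\text{on }(0,\infty)\times\T_\ell .
\end{align}
Both $w$ and $V$ vanish as $r\to0$ and as $r\to\infty$. Up to a common factor which we drop, and with the measure $dr\,dy$,
\begin{align*}
M=\int w^2,\qquad Y=\int w_y^2,\qquad K=\int\Big(w_r^2+\frac2\alpha\rho^{-2}w^2\Big),\qquad P=\frac2\alpha\int\rho^{-2}V^\alpha w^2 .
\end{align*}
We use the same formulas for other functions of $(r,y)$. Balance means that $P=\frac q\alpha M$ and $K=\frac d2M$. We write the second relation as $\Gamma(w,w)=0$, where
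\begin{align*}
\Gamma(\phi,\psi):=\frac1{r_0}\int\phi_r\psi_r+\int a\,\phi\psi,\qquad a:=\frac1{r_0}\Big(\frac2{\alpha\rho^2}-\frac d2\Big).
\end{align*}
Inequality \eqref{relaxed} becomes
\begin{align}\label{ratio}
\frac2\alpha\log\frac{P(v)}{P(w)}\leq\frac d2\log\frac{K(v)}{K(w)}+(1-s)\log m+\frac{Y(v)}{mM(w)}-\tau\qquad\text{if }M(v)\leq mM(w).
\end{align}

Let $\operatorname{dist}$ be the distance of the metric $\rho^{-2}(dr^2+dy^2)$ on $(0,\infty)\times\T_\ell$, and let $D$ be the distance to $(r_0,0)$. Then $|\nabla D|\leq\rho^{-1}$ and $|\log\rho|\leq D/r_0$, and $\{D\leq T\}$ has area at most $Ce^{CT}$. Put $\xi=r-r_0$. Then $|a|\leq Ce^D$, and $a\to-2\xi$ locally uniformly.

\begin{proposition}\label{conv}
For every $\beta>0$,
\begin{align}\label{decay}
w+V\leq C_\beta e^{-\beta D},\qquad\int e^{2\beta D}|\nabla w|^2\leq C_\beta .
\end{align}
Moreover, $w(r_0+\xi,y)$ converges in $C^1_{\rm loc}$ to the function $w_\infty$ given by \eqref{product} with $\ell=\ell_\infty$, and $\omega\to1-s_\infty-\|\zeta_{\ell_\infty}'\|_2^2/\|\zeta_{\ell_\infty}\|_2^2$.
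\end{proposition}

\begin{proof}
We proceed in five steps.

\subsubsection*{Step 1: A bound for the mass}
Let $\varphi(\xi,y)\in C_c^\infty(\R\times\T_{\ell_\infty})$, with $y$ stretched to period $\ell$ if $\ell_\infty<\infty$. Then
\begin{align*}
K(\varphi)=\frac2\alpha\int\rho^{-2}\varphi^2+\int\varphi_\xi^2,\qquad P(\varphi)=\frac2\alpha\int\rho^{-2}\varphi^2+\int\varphi^2\log\varphi^2+o(1).
\end{align*}
Also $\frac2\alpha\log(P(w)/K(w))=\frac2\alpha\log\frac{2+\alpha}{2+\alpha s}=1-s+o(1)$. Taking $v=\varphi$ and $m=M(\varphi)/M(w)$ in \eqref{ratio}, we obtain
\begin{align}\label{upper}
\cF^0(\varphi)\leq\omega-\log M(w)+o(1).
\end{align}
Hence $M\leq C$, and $N:=\int\rho^{-2}w^2\leq\frac\alpha2K=\frac{\alpha d}4M\leq C$.

\subsubsection*{Step 2: Pointwise bounds}
Fix $z=(r_1,y_1)$ and let $\rho_1=r_1/r_0$. The function $W(t,t')=\rho_1^\sigma w(r_1+\rho_1t,y_1+\rho_1t')$ is comparable to $V$ on the disc $B_3\subset\R^2$, and $W(0)=V(z)$. Since $-\Lambda(V)\leq4V^{1/2}$, it satisfies
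\begin{align*}
-\Delta W+\omega\rho_1^2W\leq CW^{3/2}\qquad\text{in }B_3 .
\end{align*}
The disc covers each point of the cylinder at most $C(1+\rho_1)$ times. Therefore
\begin{align*}
\int_{B_3}W^2\leq C(1+\rho_1)\rho_1^{2\sigma}\int_{\operatorname{dist}(\cdot,z)\leq4}\rho^{-2}w^2\leq C(1+\rho_1)\min\{\rho_1^{2\sigma}N,\rho_1^{-1-2s}M\}\leq C(1+\rho_1)^{-2s}.
\end{align*}
So $W^{1/2}$ is bounded in $L^4(B_3)$. The local boundedness of subsolutions \cite[Ch.~8]{GT} gives $W(0)\leq C\|W\|_{L^2(B_2)}$. In particular $V\leq C$ everywhere. Then Caccioppoli's inequality gives $\omega\rho_1^2\int_{B_2}W^2\leq C\int_{B_3}W^2$. By \eqref{par}, either $s\geq\frac14$ or $\omega\geq\frac14$. Hence
\begin{align}\label{pointwise}
V(z)^2\leq C(1+\rho_1)^2\int_{\operatorname{dist}(\cdot,z)\leq4}\rho^{-2}w^2,\qquad V(z)\leq C(1+\rho_1)^{-1/4}.
\end{align}
Testing \eqref{weq} with $w$ shows that $\max V>1$. From now on let $z_1=(r_1,0)$ be a maximum point of $V$, with $\rho_1=r_1/r_0$, and let $D_1=\operatorname{dist}(\cdot,z_1)$. By \eqref{pointwise},
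\begin{align}\label{bump}
\rho_1\leq C,\qquad\int_{D_1\leq4}\rho^{-2}w^2\geq c .
\end{align}
Thus $M$, $N$, $\alpha K$ and $\alpha P$ are all bounded above and below.

\subsubsection*{Step 3: There is only one bump}
We claim that
\begin{align}\label{tight}
\lim_{T\to\infty}\limsup_{d\to\infty}\int_{D_1\geq T}\rho^{-2}w^2=0 .
\end{align}
If not, then by the pigeonhole principle there are numbers $T\geq4$, depending on the index, such that
\begin{align*}
\int_{D_1\geq T+1}\rho^{-2}w^2\geq c,\qquad\int_{T\leq D_1\leq T+1}\rho^{-2}w^2\to0 .
\end{align*}
Take uniformly Lipschitz functions $\chi_1,\chi_2\geq0$ of $D_1$ with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ on $\{D_1\leq T\}$ and $\chi_1=0$ on $\{D_1\geq T+1\}$. Let $v_j=\chi_jw$ and $\kappa_j=K(v_j)/K(w)$. Both $\kappa_j$ are bounded below. The localization errors in $K$ and $Y$ are $o(1)$. So is the error in $P$, since $1-\chi_1^q-\chi_2^q\leq C\alpha$. Hence
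\begin{align*}
\kappa_1+\kappa_2\leq1+o(\alpha),\qquad\frac{P(v_1)+P(v_2)}{P(w)}\geq1-o(\alpha),\qquad\frac{Y(v_j)}{M(w)}\leq\tau+o(1).
\end{align*}
Let $m_j\in[\frac34,1]$ satisfy $M(v_j)\leq m_jM(w)$. By \eqref{ratio}, $\frac d2=\frac2\alpha+s$ and $\tau\leq\frac12$,
\begin{align*}
\frac{P(v_j)}{P(w)}\leq\kappa_je^{\alpha b_j/2},\qquad b_j=s\log\kappa_j+(1-s)\log m_j+\frac12\Big(\frac1{m_j}-1\Big)+o(1).
\end{align*}
If $s_\infty>0$, take $m_1=m_2=1$. Then both $b_j\leq-c$. If $s_\infty=0$, one of the $v_j$ has at most half of the mass. Take $m_j=\frac34$ for it, so that $b_j\to\log\frac34+\frac16<0$, and take $m_j=1$ for the other. In both cases summation gives $1-o(\alpha)\leq1-c\alpha$, a contradiction.

\subsubsection*{Step 4: Decay and location of the bump}
By \eqref{pointwise} and \eqref{tight}, $V$ is as small as we wish on $\{D_1\geq T\}$ once $T$ is large. Given $\beta$, we can thus choose $T$ such that $\Lambda(V)\geq2\beta^2+1$ there. Also $\Lambda(V)\geq-C$ everywhere. Test \eqref{weq} with $e^{2\beta\min\{D_1,T'\}}w$ and let $T'\to\infty$. This Agmon estimate gives
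\begin{align*}
\int e^{2\beta D_1}(|\nabla w|^2+\rho^{-2}w^2)\leq C_\beta .
\end{align*}
Since $|\log(\rho/\rho_1)|\leq D_1/r_0$, it follows that $M=\rho_1^2N(1+O(1/r_0))$. On the other hand, $K=\frac d2M$ gives $N=M+O(\alpha)$. Hence $\rho_1=1+O(1/r_0)$, that is, $r_1-r_0=O(1)$. So $D-D_1$ is bounded, and \eqref{decay} follows from \eqref{pointwise}.

\subsubsection*{Step 5: Identification of the limit}
By elliptic estimates, $w$ converges in $C^1_{\rm loc}$ to a nonzero solution $w_\infty\geq0$ of the logarithmic equation with frequency $\omega_\infty=\lim\omega$. By \eqref{decay}, $M$ and $Y$ converge, and $\Gamma(w,w)=0$ gives $\int\xi w_\infty^2=0$. Testing the limit equation with $w_\infty$ yields $\cF^0(w_\infty)=\omega_\infty-\log\|w_\infty\|_2^2$. By \eqref{upper}, $w_\infty$ maximizes $\cF^0$. We conclude by Lemma \ref{limit} and \eqref{par}.
\end{proof}

\subsection{Uniqueness away from the bifurcation point}
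\begin{lemma}\label{away}
Assume $\ell_\infty\neq\ell_*$. Then two sequences of symmetric balanced maximizers coincide for large $d$. If $\ell_\infty<\ell_*$, they are independent of $y$.
\end{lemma}

\begin{proof}
Suppose that $\phi=w_1-w_2\neq0$. Then
\begin{align}\label{diff}
-\Delta\phi+(\omega_1+\rho^{-2}U)\phi=(\tau_1-\tau_2)w_2,\qquad U=\int_0^1\big(\Lambda(V_t)-2V_t^\alpha\big)dt,
\end{align}
where $V_t=tV_1+(1-t)V_2$. The function $U$ is bounded below, and is as large as we wish outside a large ball $\{D\leq T\}$. Let $\delta=\|\phi\|_2+|\tau_1-\tau_2|$. The Agmon estimate gives
\begin{align*}
\int e^{2D}(|\nabla\phi|^2+\rho^{-2}\phi^2)\leq C\delta^2 .
\end{align*}
So $\phi/\delta$ converges to some $\phi_\infty$, strongly in $L^2$ and weakly in $H^1$. Also $(\tau_1-\tau_2)/\delta\to t$, with $\|\phi_\infty\|_2+|t|=1$ and $\cL\phi_\infty=tw_\infty$.

Since $\cL w_\infty=-2w_\infty$, Lemma \ref{limit} gives $\phi_\infty=-\frac t2w_\infty+t'\xi w_\infty$ for some $t'\in\R$. The relation $\Gamma(w_1+w_2,\phi)=0$ implies $\int\xi w_\infty\phi_\infty=0$, so $t'=0$. Finally, $t$ is the derivative of $Y/M$ at $w_\infty$ in the direction $\phi_\infty$. As $Y/M$ is homogeneous of degree zero, $t=0$. This is a contradiction.

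If $\ell_\infty<\ell_*$, the same argument applies with $w_2(r,y)=w_1(r,y+\ell/2)$. This function is even in $y$ and has the same limit. So $w_1=w_2$, and by monotonicity $w_1$ is independent of $y$.
\end{proof}

Let $w^0$ and $V^0$ correspond to the line soliton $R_{1-s}$, and put $\omega^0=1-s$. These do not depend on $\Omega$. Lemma \ref{away} with $\Omega=\frac14$ shows that $w^0$ satisfies Proposition \ref{conv}, with $\zeta=1$. Define
\begin{align*}
\cU^0=\omega^0+\rho^{-2}\Lambda(V^0),\qquad A=\rho^{-2}(V^0)^\alpha,\qquad\cL^0=-\Delta+\cU^0-2A .
\end{align*}
On functions of $r$ alone, $\cL^0$ has lowest eigenvalue $-(1-s)\mu$. Let $e_0>0$ be the eigenfunction with the same $L^2$-norm as $w^0$. The potential of $\cL^0$ converges locally uniformly to $\xi^2-3$ and is nonnegative outside a fixed ball. Test functions and the Agmon estimate therefore give
\begin{align}\label{mulimit}
(1-s)\mu\to2,\qquad e_0/w^0\to1\quad\text{locally uniformly.}
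\end{align}
This holds along every sequence, so $\Omega_*\to\frac12$ uniformly in $\alpha$.

\subsection{Uniqueness near the bifurcation point}
In this subsection $\ell_\infty=\ell_*$, and $w_1,w_2$ are two sequences of symmetric balanced maximizers. The functions $w^0,w_1,w_2$ all converge to $w_\infty$, and their frequencies converge to $1-s_\infty\geq\frac12$. Put
\begin{align*}
k=\frac{2\pi}\ell,\qquad e=e_0(r)\cos ky,\qquad\lambda=k^2-(1-s)\mu=\frac1\Omega-\frac1{\Omega_*}.
\end{align*}
Then $\cL^0e=\lambda e$, $k^2\to2$ and $\lambda\to0$.

The nonlinearity is not uniformly smooth near $w=0$, so we measure perturbations relative to $w^0$. For a sequence $\nu\geq0$ we write
\begin{itemize}
\item $f=O^*(\nu)$ if, for every $\theta>0$, we have $|f|\leq C_\theta\nu(w^0)^{-\theta}$ for all large $d$;
\item $\phi=\cO(\nu)$ if $\phi/w^0=O^*(\nu)$ and $\|\nabla\phi\|_2\leq C\nu$.
\end{itemize}
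The class $O^*(1)$ is closed under sums and products. By \eqref{decay} it contains $\rho^{\pm1}$, $a$ and $A$, and dominated convergence applies to integrals of $(w^0)^2O^*(1)$.

\begin{lemma}\label{barrier}
\begin{itemize}
\item[(i)] We have $(w_j/w^0)^{\pm1}=O^*(1)$ for $j=1,2$.
\item[(ii)] Let $\phi\in H^1$ vanish as $r\to0,\infty$ and solve $-\Delta\phi+\cU\phi=w^0f$ with $f=O^*(\nu)$. Assume that $\cU$ is uniformly bounded on each ball $\{D\leq T\}$, and that
\begin{align*}
\cU\geq\omega^0-o(1)+\rho^{-2}\big(\Lambda(\max\{V^0,V_1,V_2\})-C\big).
\end{align*}
Then $\phi=\cO(\nu+\|\phi\|_2)$. In particular, $e=\cO(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ be one of the three functions, with frequency $\omega$, and let $\theta\in(0,1)$. By \eqref{weq},
\begin{align}\label{super}
-\Delta w^\theta\geq-\theta\big(\omega+\rho^{-2}\Lambda(V)\big)w^\theta .
\end{align}
Since $\rho^\sigma w^\theta=(\rho^\sigma)^{1-\theta}V^\theta$, the inequality of arithmetic and geometric means gives
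\begin{align*}
\Lambda(\rho^\sigma w^\theta)\geq\theta\Lambda(V)+(1-\theta)\Lambda(\rho^\sigma).
\end{align*}
Moreover $\rho^{-2}\Lambda(\rho^\sigma)\geq-2\sigma\rho^{\alpha\sigma-2}\log_+\rho\geq-\frac14$. As $\omega\geq\frac12-o(1)$, for any $\omega'\geq\omega-o(1)$ we get
\begin{align}\label{amgm}
\omega'+\rho^{-2}\Lambda(\rho^\sigma w^\theta)\geq\theta\big(\omega+\rho^{-2}\Lambda(V)\big).
\end{align}

(i) Let $\tilde w$ be another of the three functions. By \eqref{super} and \eqref{amgm}, $w^\theta$ is a supersolution of the equation for $\tilde w$. Choose $T$ so large that $w_\infty$ and $\tilde V$ are small on $\{D\geq T\}$. Then $\tilde w<w^\theta$ on $\{D=T\}$. Since $t\Lambda(t)$ is increasing for small $t$, the maximum principle gives $\tilde w\leq w^\theta$ on $\{D\geq T\}$. As $\theta<1$ is arbitrary, (i) follows.

(ii) Let $\theta<\theta'<1$. By the proof of (i) and \eqref{amgm}, $\cU\geq\theta'\cU^0-C\rho^{-2}$ outside a ball. By \eqref{super}, outside a larger ball we have $\cU>0$ and
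\begin{align*}
(-\Delta+\cU)(w^0)^\theta\geq\big((\theta'-\theta)\cU^0-C\rho^{-2}\big)(w^0)^\theta\geq c_\theta(w^0)^\theta .
\end{align*}
On this ball, $|\phi|\leq C_\theta(\nu+\|\phi\|_2)$ by elliptic estimates. The maximum principle then gives $|\phi|\leq C_\theta(\nu+\|\phi\|_2)(w^0)^\theta$ everywhere. The gradient bound follows by testing the equation with $\phi$.
\end{proof}

\begin{lemma}\label{inverse}
Let $\psi\in H^1$ be even in $y$, orthogonal to $e$, and vanish as $r\to0,\infty$. Assume that $\cL^0\psi=w^0f+te$ with $f=O^*(\nu)$ and $t\in\R$, and that $|\Gamma(w^0,\psi)|\leq C\nu$. Then $\psi=\cO(\nu)$.
\end{lemma}

\begin{proof}
Pairing with $e$ gives $|t|\leq C\nu$. By Lemma \ref{barrier} it suffices to prove $\|\psi\|_2\leq C\nu$. If this fails, then $\psi/\|\psi\|_2=\cO(1)$ converges in $L^2$ to a nonzero even element of the kernel of $\cL$. The limit is orthogonal to $w_\infty\cos\sqrt2y$. By the condition on $\Gamma$, it is also orthogonal to $\xi w_\infty$. This contradicts Lemma \ref{limit}.
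\end{proof}

\begin{lemma}\label{bif}
If $w_1$ depends on $y$, then $\lambda<0$. If both $w_1$ and $w_2$ depend on $y$, then $w_1=w_2$.
\end{lemma}

\begin{proof}
Write $\phi_j=w_j-w^0=\ve_je+\psi_j$ with $\psi_j\perp e$, and let $g_j=\phi_j/w^0$. We have $\phi_j\to0$ in $H^1$. By monotonicity in $y$, $\ve_j>0$ if $w_j$ depends on $y$. Subtracting the equations and the constraints for $w_j$ and $w^0$ gives
\begin{align}\label{LS}
\cL^0\phi_j=\tau_jw_j+Aw^0\mathcal N(g_j),\qquad\Gamma(w^0,\psi_j)=-\tfrac12\Gamma(\phi_j,\phi_j),
\end{align}
where $\tau_j=\|\pt_y\phi_j\|_2^2/M(w_j)$ and
\begin{align*}
\mathcal N(g)=\frac2\alpha\big((1+g)^p-1-pg\big)=pg^2+g^3n(g),\qquad n(0)=\frac{p(\alpha-1)}3\to-\frac13 .
\end{align*}
By Taylor's formula and Lemma \ref{barrier} (i), $n$ and $n'$ are $O^*(1)$ on the segments joining $0$, $g_1$ and $g_2$.

\subsubsection*{Step 1: First bounds}
Apply Lemma \ref{barrier} (ii) to equation \eqref{diff} for the pair $(w_j,w^0)$. This gives $\phi_j=\cO(\|\phi_j\|_2+\tau_j)$. Since $\tau_j=o(\|\nabla\phi_j\|_2)$, we get $\phi_j=\cO(\|\phi_j\|_2)$ and $\tau_j\leq C\|\phi_j\|_2^2$. By \eqref{LS} and Lemma \ref{inverse}, $\psi_j=\cO(\|\phi_j\|_2^2)$. Hence
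\begin{align*}
\phi_j=\cO(\ve_j),\qquad\psi_j=\cO(\ve_j^2).
\end{align*}

Suppose that $\ve_1\geq\ve_2>0$, and let $\delta=\|\phi_1-\phi_2\|_2$. We have $|\tau_1-\tau_2|\leq C\ve_1\|\phi_1-\phi_2\|_{H^1}$. The same argument for the pair $(w_1,w_2)$ yields $\phi_1-\phi_2=\cO(\delta)$. Subtracting the two copies of \eqref{LS} then gives $\psi_1-\psi_2=\cO(\ve_1\delta)$. Consequently
\begin{align}\label{delta}
c\delta\leq\ve_1-\ve_2\leq C\delta .
\end{align}

\subsubsection*{Step 2: The second order term}
For $\ve_j>0$ put
\begin{align*}
\hat\phi_j=\frac{\phi_j}{\ve_j},\qquad\hat g_j=\frac{g_j}{\ve_j},\qquad\hat\psi_j=\frac{\psi_j}{\ve_j^2},\qquad\hat\tau_j=\frac{\tau_j}{\ve_j^2}=\frac{\|\pt_y\hat\phi_j\|_2^2}{M(w_j)}.
\end{align*}
Then $\hat g_j\to\cos\sqrt2y$ locally uniformly and $\hat\tau_j\to1$. From \eqref{LS},
\begin{align}\label{second}
\cL^0\hat\psi_j=\hat\tau_jw_j+Aw^0\hat g_j^2\big(p+g_jn(g_j)\big)-\frac\lambda{\ve_j}e,\qquad\Gamma(w^0,\hat\psi_j)=-\tfrac12\Gamma(\hat\phi_j,\hat\phi_j).
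\end{align}
Pairing with $e$ shows that $\lambda/\ve_j\to0$. So any limit $\hat\psi$ of $\hat\psi_j$ solves $\cL\hat\psi=w_\infty(1+\cos^2\sqrt2y)$, and is orthogonal to the even kernel of $\cL$. This determines it:
\begin{align}\label{psihat}
\hat\psi=w_\infty\Big(-\frac34+\frac1{12}\cos2\sqrt2y\Big).
\end{align}
If $\ve_1\geq\ve_2>0$, then Step 1 gives
\begin{align*}
\hat\phi_1-\hat\phi_2=\frac{\psi_1-\psi_2}{\ve_1}-\frac{\ve_1-\ve_2}{\ve_1\ve_2}\psi_2=\cO(\delta).
\end{align*}
By \eqref{second} and Lemma \ref{inverse}, also $\hat\psi_1-\hat\psi_2=\cO(\delta)$.

\subsubsection*{Step 3: The bifurcation equation}
Pair \eqref{LS} with $e$ and use $\int Ae^3/w^0=0$. We obtain $\lambda=\ve_j^2B_j$, where
\begin{align*}
B_j=\hat\tau_j+\frac1{\|e\|_2^2}\int A\Big(p\,\frac{2e\hat\psi_j+\ve_j\hat\psi_j^2}{w^0}+w^0\hat g_j^3n(g_j)\Big)e .
\end{align*}
By \eqref{psihat},
\begin{align*}
B_j\to1+2\Big(-\frac34+\frac1{24}-\frac18\Big)=-\frac23 .
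\end{align*}
Hence $\lambda<0$. If $\ve_1\geq\ve_2>0$, then $|B_1-B_2|\leq C\delta$ by Step 2. From $\ve_1^2B_1=\ve_2^2B_2$ and \eqref{delta} we get $\ve_1^2-\ve_2^2\leq C\ve_2^2(\ve_1-\ve_2)$. Since $\ve_j\to0$, this forces $\ve_1=\ve_2$, and so $\delta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
\begin{proof}[Proof of Proposition \ref{key}]
We have shown that $\Omega_*\to\frac12$, and that maximizers depend on $y$ when $\Omega>\Omega_*$. By \eqref{mono} it suffices to treat $\Omega\geq\frac14$. Suppose that the proposition fails along a sequence with $d\to\infty$. Then there are either two distinct symmetric balanced maximizers, or a $y$-dependent one with $\Omega\leq\Omega_*$.

If $\ell_\infty\neq\ell_*$, Lemma \ref{away} excludes both possibilities. Let $\ell_\infty=\ell_*$. By Lemma \ref{bif}, a $y$-dependent maximizer can exist only if $\Omega>\Omega_*$. In that case all maximizers depend on $y$, and Lemma \ref{bif} shows that they coincide.
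\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We return to the period $2\pi$. By Lemma \ref{exist} and Proposition \ref{key}, $\Omega\mapsto U_\Omega$ is continuous. By \eqref{onQ} and \eqref{mono}, the mass
\begin{align*}
c(\Omega)=M(U_\Omega)=C_0\,\Omega^{-s}e^{-\Phi(U_\Omega)}
\end{align*}
is a decreasing homeomorphism of $(0,\infty)$.

Let $c=c(\Omega)$ and $\tau=\tau(U_\Omega)$. Let $v$ satisfy $M(v)=c$ and $Q(v)=0$, and write $\Omega'=\Omega(v)$, $\tau'=\tau(v)$. By \eqref{onQ}, the inequality $\cF_\Omega(v)\leq\cF_\Omega(U_\Omega)$ gives
\begin{align*}
\tau'-\tau\geq-s\Omega\log\frac{\Omega'}\Omega\geq-s(\Omega'-\Omega).
\end{align*}
This says that $E(v)\geq E(U_\Omega)$. Equality holds only if $\Omega'=\Omega$ and $v$ maximizes $\cF_\Omega$. By Lemma \ref{symm}, $v$ is then $U_\Omega$ up to a translation and a phase. So $u_c=U_\Omega$. It is independent of $y$ exactly when $c\geq c(\Omega_*)=M(R_{1/\mu})=2\pi\mu^s\|R\|_{L^2(\R^d)}^2$.
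\end{proof}

\section{Discontinuous symmetry breaking}\label{sec jump}
\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\zeta=1+\ve\cos y$ and $v=R(x)\zeta(y)$, and let $\langle\cdot\rangle$ denote the average over $\T$. Then $\tau:=\tau(v)=\ve^2/(2+\ve^2)$. By Jensen's inequality,
\begin{align*}
\Phi(v)-\Phi(R)=\frac2\alpha\log\frac{\langle\zeta^q\rangle}{\langle\zeta^2\rangle^{q/2}}\geq\frac{\langle\zeta^2\log\zeta^2\rangle}{\langle\zeta^2\rangle}-\log\langle\zeta^2\rangle=2\tau-\frac34\tau^2+O(\tau^3).
\end{align*}
The last expression does not depend on $d$ or $\alpha$. On the other hand, by concavity and \eqref{mulimit},
\begin{align*}
(1-s)\log(1+\mu\tau)\leq\log\big(1+(1-s)\mu\tau\big)\to\log(1+2\tau)=2\tau-2\tau^2+O(\tau^3)
\end{align*}
as $d\to\infty$, uniformly in $\alpha$. Fix $\ve$ small. For large $d$ we obtain $\Phi(v)-\Phi(R)>(1-s)\log(1+\mu\tau)$. By \eqref{gammaPhi}, $R_{1/\mu}$ is not an action ground state. Hence $\omega_*<1/\mu$.

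For $\omega>\omega_*$, action ground states are $y$-dependent normalized ground states. By Theorem \ref{thm1} their mass is less than $c_*$. Letting $\omega\downarrow\omega_*$ in Lemma \ref{action}, we obtain an action ground state for $\omega_*$ of mass $c_-\leq c_*$. Since $M(R_{\omega_*})>M(R_{1/\mu})=c_*$, it is not a line soliton. So it depends on $y$, and $c_-<c_*$.

The frequency of $u_c$ is continuous in $c$. It equals $1/\mu$ at $c_*$ and $\omega_*$ at $c_-$. It tends to $\infty$ as $c\to0$, because $\omega\geq(\frac12-s)\Omega$ by \eqref{freq} and \eqref{ham}. Hence every $\omega\in(\omega_*,1/\mu)$ is attained at some $c<c_-$ and at some $c\in(c_-,c_*)$.

Finally, suppose that there are action ground states with masses $c_j\to c_*$. Up to symmetries they equal $u_{c_j}$, and $u_{c_j}\to R_{1/\mu}$ in $H^1$. By Lemma \ref{action}, $R_{1/\mu}$ is then an action ground state, a contradiction.
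\end{proof}

\section{The mass gap near the energy-critical exponent}\label{sec gap}
In this section $d\geq2$ is fixed. Let $n=d+1$, $\alpha^*=\frac4{d-1}$ and $2^*=\alpha^*+2$, and let $\cS$ be the sharp Sobolev constant of $\R^n$. Constants are uniform for $\alpha$ near $\alpha^*$.

\subsection{Two auxiliary lemmas}
\begin{lemma}\label{lowfreq}
There are $\omega_1,c_1>0$, with $\omega_1=(2\pi)^{-2}$ if $d=2$, such that for $\alpha$ close to $\alpha^*$ all action ground states for $\omega_1$ have mass at least $c_1$.
\end{lemma}

\begin{proof}
We first choose $\omega_1$ so that
\begin{align}\label{below}
\limsup_{\alpha\to\alpha^*}\gamma_{\omega_1}<\frac1n\cS^{n/2}.
\end{align}
Testing with $y$-independent functions gives $\gamma_\omega\leq C\omega^{1-s}$. For $d\geq3$ we simply take $\omega_1$ small. For $d=2$ and $\alpha=4$, the orbit of $(1+|x|^2)^{-1}$ gives the value $2\pi\sqrt\omega\cdot\pi\sqrt{5/3}$. At $\omega=(2\pi)^{-2}$ this equals $\pi\sqrt{5/3}<4.06$, whereas $\frac13\cS^{3/2}=\frac{\sqrt3}4\pi^2>4.27$.

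A partition of unity in $y$ gives $\cS\|u\|_{2^*}^2\leq\|\nabla u\|_2^2+C\|u\|_2^2$. Suppose that ground states for $\omega_1$ satisfy $M\to0$ as $\alpha\to\alpha^*$. They obey $\|\nabla u\|_2^2+\omega_1M=P$, and $P$ is bounded above and below. Interpolating $L^q$ between $L^2$ and $L^{2^*}$, we get $\cS P^{2/2^*}\leq P+o(1)$. Thus $\gamma_{\omega_1}=\frac\alpha{2q}P\geq\frac1n\cS^{n/2}-o(1)$, contradicting \eqref{below}.
\end{proof}

\begin{lemma}\label{neck}
Consider a sequence $\alpha\to\alpha^*$ and symmetric solutions $u$ of \eqref{sw} with $\omega\geq\omega_1$, $P\leq C$ and $M\to0$. Then $\limsup2\pi h/(\omega M)<1$, where $h$ is defined by \eqref{defh}.
\end{lemma}

\begin{proof}
We pass to subsequences freely.

\subsubsection*{Step 1: Smallness away from the origin}
Let $B$ be a ball of small radius $\varrho$ at distance at least $\delta$ from the origin. Move it towards the origin, either in the $y$-direction or along a ray in $x$. This produces at least $c\delta/\varrho$ disjoint translates, on each of which $\int u^q$ is at least $\int_Bu^q$. Hence $\int_Bu^q\leq C\varrho/\delta$.

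Since $\alpha n/2\leq q$, the potential $u^\alpha$ is small in $L^{n/2}(B)$ when $\varrho$ is small. We apply Moser iteration to $-\Delta u\leq u^\alpha u$. This smallness first gives a local bound for $u$ in some $L^t$ with $t>2^*$, and then $\sup_{B/2}u\leq C\|u\|_{L^2(B)}$. Therefore $u\to0$ uniformly outside every neighbourhood of the origin.

Averaging \eqref{defh} over $2\leq|y|\leq\pi$ and using Caccioppoli's inequality, we find
\begin{align*}
h\leq C\int_{|y|\geq2}(|\nabla u|^2+\omega u^2)\leq CM .
\end{align*}
This proves the lemma if $\omega\to\infty$. From now on assume $\omega\to\bar\omega\in[\omega_1,\infty)$.

\subsubsection*{Step 2: Convergence to the Green function}
Let $I=\int u^p=\omega\int u$ and $v=u/I$. Then $(-\Delta+\omega)v=u^\alpha v$, and the right side has integral $1$. By Step 1, its integral outside any neighbourhood of the origin is $o(1)\int v=o(1)$. Hence $v\to G$ in $L^1$, where $G$ is the Green function of $-\Delta+\bar\omega$ on $\R^d\times\T$ with pole at $0$.

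Local estimates show that $v$ is bounded on $\{|y|\geq1\}$. So $v\to G$ in $L^2$ there, and by the equation also in $H^1(\{|y|\geq2\})$. Averaging \eqref{defh} again and using Fatou's lemma,
\begin{align*}
\frac h{I^2}\to h_G:=\frac12\int_{\R^d}\big(|\nabla_xG|^2+\bar\omega G^2\big)(x,\pi)\,dx,\qquad\liminf\frac M{I^2}\geq\|G\|_2^2 .
\end{align*}
If $d\geq3$, then $\|G\|_2=\infty$ and we are done.

\subsubsection*{Step 3: The case $d=2$}
Let $t=\pi\sqrt{\bar\omega}\geq\frac12$. The Green function of $-\Delta+\bar\omega$ on $\R^3$, convolved with itself, is $e^{-\sqrt{\bar\omega}|z|}/(8\pi\sqrt{\bar\omega})$. Summing over the periods gives
\begin{align*}
\bar\omega\|G\|_2^2=\frac{t\coth t}{8\pi^2}.
\end{align*}
The Fourier transform of $G(\cdot,\pi)$ is $(2\kappa\sinh\pi\kappa)^{-1}$ with $\kappa=\sqrt{\bar\omega+|\xi|^2}$. Hence
\begin{align*}
2\pi h_G=\frac18\int_{\sqrt{\bar\omega}}^\infty\frac{\kappa\,d\kappa}{\sinh^2\pi\kappa}=\frac{t\coth t-\log(2\sinh t)}{8\pi^2}.
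\end{align*}
Since $2\sinh t>2t\geq1$, we conclude that $2\pi h_G<\bar\omega\|G\|_2^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3} and Corollary \ref{cor}}
\begin{proof}[Proof of Theorem \ref{thm3}]
Test with $\varphi(\sqrt\omega x,\sqrt\omega y)$ for a fixed $\varphi$ of small support. This shows that action ground states with $\omega\geq\omega_1$ satisfy
\begin{align}\label{growth}
\omega M\leq P=\frac{2q}\alpha\gamma_\omega\leq C\omega^{\frac12-s}.
\end{align}

Suppose that the first claim fails for every $\eta=1/j$. Then there are symmetric action ground states with $j(\frac12-s)\leq M\leq1/j$. In particular $\alpha\to\alpha^*$, $M\to0$ and $\frac12-s=o(M)$. By Lemma \ref{lowfreq} and the monotonicity of the mass, $\omega\geq\omega_1$. By \eqref{growth}, $\omega\leq CM^{-2}$. Since $(\frac12-s)\log(1/M)\to0$, it follows that $P\leq C$. Now Lemma \ref{neck} and \eqref{ham} give
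\begin{align*}
c\,\omega_1M\leq\omega M-2\pi h=(1-2s)\gamma_\omega=o(M),
\end{align*}
a contradiction. So the first claim holds for some $\eta$, and hence for all smaller $\eta$.

Take $\eta<c_1$ so small that Lemma \ref{lowfreq} applies. Let $\bar\omega$ be the supremum of the frequencies at which some action ground state has mass larger than $\eta$. By Lemma \ref{lowfreq} and \eqref{growth}, $\omega_1\leq\bar\omega<\infty$. For $\omega>\bar\omega$, all ground states have mass below $\eta^{-1}(\frac12-s)$. Approach $\bar\omega$ from both sides and use Lemma \ref{action} and the first claim. This gives the two required ground states at $\bar\omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $u_c$ be a minimizer of $m_c$. It is not an action ground state for any $\omega$. By Lemma \ref{action}, $m_c>\gamma_\omega-\frac\omega2c$ for all $\omega>0$. The right side is continuous in $\omega$. It tends to $0$ as $\omega\to0$ and to $-\infty$ as $\omega\to\infty$. Since $m_c>0$, the supremum is strictly less than $m_c$.

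For $t<1$, the function $t^{d/2}u_c(tx,y)$ has mass $c$, positive semivirial and energy below $m_c$. The corresponding solution scatters by \cite{Luo1,Luo2}. If $t$ is close to $1$, its energy exceeds the supremum above.
\end{proof}

\end{document}
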